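\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Fibgon}{Fibgon}
\DeclareMathOperator{\Fibgen}{Fibgen}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\title{On the Fibering Gonality and the Fibering Genus\\ of Hyper-Kähler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

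\begin{document}
\maketitle

\begin{abstract}
We prove that every projective hyper-Kähler manifold of dimension $2n$ has fibering gonality at least $n+1$ and fibering genus at least $\max\{2n-1,n^2/12\}$. For large $n$, the fibering genus is at least $(\frac14-o(1))n^2$. The earlier bound of Bai on the fibering genus is at most $n+O(\sqrt n)$, and depends on the Mumford--Tate group and the second Betti number. We also prove that, in each deformation type, a manifold of Picard number $1$ and degree $d$ has fibering genus at least $c\sqrt d$. This extends to all dimensions the lower bound of Ein and Lazarsfeld for K3 surfaces.
\end{abstract}

\section{Background and Introduction}

\subsection{Some measures of irrationality}

We work over $\mathbb C$. The degree of irrationality $\Irr(X)$ of a projective variety $X$ is the least degree of a dominant rational map $X\dashrightarrow\mathbb P^{\dim X}$; see \cite{BDELU,CM}. This article concerns two related invariants, introduced by Voisin.

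\begin{definition}[\cite{Voisin}]
A \emph{fibration of $X$ into curves} is a dominant rational map $X\dashrightarrow B$ whose general fiber is an irreducible curve. The \emph{fibering gonality} $\Fibgon(X)$ and the \emph{fibering genus} $\Fibgen(X)$ are the least gonality and the least geometric genus of the general fiber of such a map.
\end{definition}

One always has
\begin{equation}\label{EqBasic}
\Fibgon(X)\leq\Irr(X),\qquad \Fibgon(X)\leq\tfrac12(\Fibgen(X)+3).
\end{equation}

\subsection{Bounds in terms of the dimension}

Let $X$ be a projective hyper-Kähler manifold of dimension $2n$. Thus $X$ is simply connected, and $H^0(X,\Omega^2_X)$ is spanned by an everywhere non-degenerate form $\sigma$. A theorem of Alzati and Pirola \cite{AP} gives $\Irr(X)\geq n+1$. Voisin \cite{Voisin} proved that $\Fibgen(X)\geq n$, and that $\Fibgon(X)\geq3$ if $n\geq2$. She obtained a better bound on the genus under a Hodge-theoretic assumption, and Bai sharpened it as follows. Here $b_{2,\mathrm{tr}}(X)$ is the dimension of the transcendental part of $H^2(X,\mathbb Q)$.

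\begin{theorem}[Bai {\cite[Theorem 3.1.7]{BaiThesis}, \cite{Bai}}]\label{ThmBai}
If the Mumford--Tate group of $H^2(X,\mathbb Q)_{\mathrm{tr}}$ is maximal and $b_{2,\mathrm{tr}}(X)\geq5$, then
\[
\Fibgen(X)\geq\min\left\{n+\left\lceil\frac{-1+\sqrt{8n-7}}2\right\rceil,\ 2^{\lfloor (b_{2,\mathrm{tr}}(X)-3)/2\rfloor}\right\}.
\]
\end{theorem}

The right-hand side never exceeds $512$ for manifolds of $K3^{[n]}$ type, and never exceeds $2$ for those of generalized Kummer type.

Our first result says that the Alzati--Pirola bound passes to the fibers of every fibration.

\begin{theoremA}
Let $X$ be a projective hyper-Kähler manifold of dimension $2n$, and let $X\dashrightarrow B$ be a dominant rational map whose very general fiber $F$ is irreducible of positive dimension. Then $\Irr(F)\geq n+1$. In particular,
\[
\Fibgon(X)\geq n+1 .
\]
\end{theoremA}

By \eqref{EqBasic}, this gives $\Fibgen(X)\geq 2n-1$. That already implies Theorem~\ref{ThmBai} without its hypotheses, with a strictly better bound for all $n\geq4$. Our main result is that the fibering genus is in fact at least quadratic in the dimension.

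\begin{theoremB}
Let $X$ be a projective hyper-Kähler manifold of dimension $2n$.
\begin{itemize}
\item[(i)] We have $\Fibgen(X)\geq\max\{2n-1,\ n^2/12\}$.
\item[(ii)] If $n$ exceeds an absolute constant, then $\Fibgen(X)\geq\frac14(n-2n^{4/5})^2$.
\end{itemize}
\end{theoremB}

Theorems A and B(i) are optimal for $n\leq2$ (Example~\ref{ExSharp}). We do not know the optimal bounds for $n\geq 3$.

The proofs in \cite{Voisin,Bai} go through the Kodaira--Spencer map and the Kuga--Satake construction. We work instead on the square $C\times C$ of a general fiber. The powers of $\sigma$ produce canonical divisors on $C\times C$ that contain the diagonal with high multiplicity. If these divisors move, the genus is large because a nef class has non-negative square. If they have another fixed component, that component defines a self-correspondence of $X$, and we show that its degree is large.

\subsection{Bounds in terms of the degree}

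The bounds above do not involve a polarization. For surfaces, the dependence on the polarization is known.

\begin{theorem}[Ein--Lazarsfeld \cite{EL}]\label{ThmEL}
There are constants $c_1,c_2>0$ such that every K3 surface $S$ with $\Pic(S)=\mathbb ZH$ and $H^2=d>0$ satisfies $c_1\sqrt d\leq\Fibgen(S)\leq c_2\sqrt d$.
\end{theorem}

We extend the lower bound to every dimension. Let $q$ denote the Beauville--Bogomolov--Fujiki form.

\begin{theoremC}
For each deformation type of hyper-Kähler manifolds there is a constant $c>0$ with the following property. If $X$ is of this type, and $\Pic(X)=\mathbb ZH$ with $H$ ample and $q(H)=d$, then
\[
\Fibgen(X)\geq c\sqrt d .
\]
\end{theoremC}

The main step concerns all manifolds with numerically trivial canonical class. For an ample divisor $H$ with Seshadri constants $\varepsilon(H,x)$, put
\[
\varepsilon(H)=\inf_{x\in X}\varepsilon(H,x),\qquad
\lambda(H)=\inf_Z\,(H^{\dim Z}\cdot Z)^{1/\dim Z},
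\]
where $Z$ runs over the subvarieties of positive dimension, $X$ included. It is standard that $0<\varepsilon(H)\leq\lambda(H)$.

\begin{theorem}\label{ThmSeshadri}
Let $X$ be a smooth projective variety of dimension $N\geq2$ with $K_X\equiv0$, and let $\kappa_N=(48N(N+1))^N$. Then $\varepsilon(H)\geq\lambda(H)/\kappa_N$ for every ample divisor $H$.
\end{theorem}

\subsection{Organization of the article}

Theorem A is proved in Section~\ref{SecGon} and Theorem B in Section~\ref{SecGen}. Sections~\ref{SecSesh} and~\ref{SecDeg} are independent of these two, and contain the proofs of Theorem~\ref{ThmSeshadri} and Theorem C. Section~\ref{SecQuestions} lists the questions that we leave open.

\section{Fibering gonality of hyper-Kähler manifolds}\label{SecGon}

\subsection{Varieties of symplectic type}

\begin{definition}
A smooth projective variety $Y$ of dimension $2n$ is \emph{of symplectic type} if its algebra of holomorphic forms is generated by a $2$-form $\sigma$ with $\sigma^n\neq0$.
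\end{definition}

This property is birationally invariant, and hyper-Kähler manifolds have it \cite[Proposition 3]{Beauville}. We prove Theorems A and B for all varieties of symplectic type.

Let $p\colon Z\dashrightarrow Z'$ be a dominant rational map of degree $e$ between smooth projective varieties of the same dimension. Near a general point of $Z'$, a holomorphic form $\eta$ on $Z$ has $e$ branches. Their sum extends to a holomorphic form $p_*\eta$ on $Z'$, the \emph{trace} of $\eta$. Forms of even degree commute, so Newton's identities apply to the branches of a $2$-form.

The next lemma is well known in the hyper-Kähler case.

\begin{lemma}\label{LmmBase}
Let $Y$ be of symplectic type and let $Y\dashrightarrow B$ be dominant, with $B$ smooth projective and $\dim B<2n$. Then $B$ has no nonzero holomorphic form of positive degree.
\end{lemma}

\begin{proof}
Otherwise $\sigma^k$ is pulled back from $B$ for some $1\leq k\leq n$. If $\xi\neq0$ is a vertical tangent vector at a general point, then $\iota_\xi\sigma^n=\frac nk\,\iota_\xi\sigma^k\wedge\sigma^{n-k}=0$. This contradicts $\sigma^n\neq0$.
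\end{proof}

\subsection{Proof of Theorem A}

The argument is a relative version of the proof of the Alzati--Pirola bound given in \cite[Section 3.1.2]{BaiThesis}. The new step is a second trace, which undoes a base change.

\begin{proof}[Proof of Theorem A]
Let $Y$ be of symplectic type. We may assume that the fibration is a morphism $\pi\colon Y\to B$ with $B$ smooth and projective. Let $e=\Irr(F)$. Since $F$ is very general, a map of degree $e$ from $F$ to a projective space $\mathbb P$ spreads out over a finite extension of $\mathbb C(B)$. So there are a generically finite surjective morphism $\rho\colon B'\to B$, with $B'$ smooth projective, and a rational map
\[
\psi\colon Y'\dashrightarrow\mathbb P\times B'
\]
of degree $e$ over $B'$. Here $Y'$ is a smooth projective model of the main component of $Y\times_BB'$.

Let $\theta_i$ be the $i$-th elementary symmetric function of the branches of $\sigma$ under $\psi$. It is a polynomial in the traces $\psi_*\sigma^k$, hence a holomorphic $2i$-form on $\mathbb P\times B'$. It therefore comes from $B'$. Each branch is a root of the polynomial with these coefficients, so on $Y'$ we have
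\[
\sigma^e-\theta_1\wedge\sigma^{e-1}+\dots+(-1)^e\theta_e=0 .
\]
Take the trace of this relation under $Y'\to Y$. The trace of $\theta_i\wedge\sigma^{e-i}$ is $\pi^*(\rho_*\theta_i)\wedge\sigma^{e-i}$, and $\rho_*\theta_i=0$ by Lemma~\ref{LmmBase}. We are left with $(\deg\rho)\,\sigma^e=0$. Hence $e\geq n+1$.
\end{proof}

\begin{example}\label{ExSharp}
An elliptic K3 surface has fibering genus $1$ and fibering gonality $2$. For $n=2$, let $S$ be the K3 surface $y^2=x(x^2+a(t)x+b(t))$, with $a$ and $b$ general of degrees $4$ and $8$. The map $(t_1,t_2,x_1/x_2)\colon S\times S\dashrightarrow(\mathbb P^1)^3$ is equivariant for the exchange of the two factors, which acts non-trivially on the target. It thus induces a fibration of $S^{[2]}$ with the same general fiber. This fiber is a connected $(\mathbb Z/2)^2$-cover of the $x_2$-line, branched at $0$, $\infty$ and four further points, so it has genus $3$. Therefore $\Fibgen(S^{[2]})=\Fibgon(S^{[2]})=3$.
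\end{example}

\section{Fibering genus and dimension}\label{SecGen}

In this section, $Y$ is of symplectic type and of dimension $2n$, and $\pi\colon Y\to B$ is a morphism onto a smooth projective variety whose general fiber is a connected curve of genus $g$. By Theorem A and \eqref{EqBasic}, we have $g\geq2n-1$. This proves Theorem B(i) for $n\leq2$, so we assume $n\geq3$.

\subsection{The Poisson matrix of the fibration}

Fix a transcendence basis $t_1,\dots,t_{2n-1}$ of $\mathbb C(B)$ and put $dt=dt_1\wedge\dots\wedge dt_{2n-1}$. Fix also a desingularized multisection $\Sigma\to Y$ of $\pi$. Let $b\in B$ be general, and write $C=\pi^{-1}(b)$ and $V=T_{B,b}$.

A section $\Omega$ of $K_Y|_C$ defines a holomorphic $1$-form $\Omega/dt$ on $C$. For $1\leq m\leq n$, set
\[
U_m=\Big\{(\sigma^m\wedge\theta)/dt\ :\ \theta\in{\textstyle\bigwedge^{2n-2m}}V^*\Big\}\subset H^0(C,K_C).
\]
A $2m$-form along $C$ has zero product with all these $\theta$ if and only if its contraction with the vertical vectors vanishes. So $U_m\neq0$, by the proof of Lemma~\ref{LmmBase}.

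If $\xi\neq 0$ is tangent to $C$ at $x$, then $\iota_\xi\sigma$ is an element of $V^*$. It is well defined up to a scalar, and we denote it by $\alpha(x)$. The following lemma is due to Voisin \cite{Voisin} for hyper-Kähler manifolds.

\begin{lemma}\label{LmmRank}
The span of the $\alpha(x)$, $x\in C$, has dimension $\dim U_1$, and $\dim U_1\geq n$.
\end{lemma}

\begin{proof}
Let $V_0\subset V$ be the common kernel of the $\alpha(x)$. The isomorphism $\bigwedge^{2n-2}V^*\cong V$ identifies $U_1$ with $V/V_0$, which gives the first statement.

Let $u,u'\in V_0$. The value of $\sigma$ on lifts of $u$ and $u'$ to $T_{Y,x}$ is independent of the lifts. It is holomorphic in $x\in C$, hence a constant $c$. The trace of $\sigma$ under $\Sigma\to B$ takes the value $c\deg(\Sigma/B)$ on $(u,u')$, so $c=0$ by Lemma~\ref{LmmBase}. The preimage of $V_0$ in $T_{Y,x}$ is therefore isotropic. Taking $x$ general, we get $\dim V_0+1\leq n$.
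\end{proof}

The inverse of $\sigma$ defines a Poisson bracket on $\mathbb C(Y)$. Consider the alternating matrix
\[
\Theta=\big(\{t_i,t_j\}\big)_{1\leq i,j\leq 2n-1},
\]
whose entries restrict to rational functions on $C$. Let $\mathcal Y$ be the fiber square $Y\times_BY$, taken over the open subset of $B$ where $\pi$ is smooth, with projections $p_1$ and $p_2$. Put
\[
\eta=p_2^*\sigma-p_1^*\sigma .
\]

\begin{lemma}\label{LmmTheta}
(i) If $\sigma$ is non-degenerate at $x,y\in C$, then $\rk\eta_{(x,y)}=\rk(\Theta(x)-\Theta(y))+2$.

(ii) For general $x,y\in C$, the matrix $\Theta(x)-\Theta(y)$ has rank $2n-2$.
\end{lemma}

\begin{proof}
(i) A tangent vector to $\mathcal Y$ at $(x,y)$ is a pair $(w,w')\in T_{Y,x}\times T_{Y,y}$ with the same image in $V$. It lies in $\ker\eta$ if and only if $\iota_w\sigma$ and $\iota_{w'}\sigma$ are the pull-backs of one and the same $\ell\in V^*$. Each $\ell$ determines such $w$ and $w'$, and their images in $V$ are $\Theta(x)\ell$ and $\Theta(y)\ell$, up to a common sign. Thus $\ker\eta\cong\ker(\Theta(x)-\Theta(y))$. We conclude since $\dim\mathcal Y=\dim V+2$.

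(ii) Pull $\eta^n$ back to $Y\times_B\Sigma$ and take the trace to the first factor. For $i\geq1$, the trace of $p_2^*\sigma^i$ is pulled back from a holomorphic form on $B$, so it is zero. The trace of $\eta^n$ is then $\deg(\Sigma/B)\,(-\sigma)^n\neq0$. Hence $\eta$ has generic rank $2n$, and (i) applies.
\end{proof}

\begin{lemma}\label{LmmReduction}
It suffices to prove Theorem B under the following assumption:
\begin{quote}
$(*)$ No proper subfield of $\mathbb C(Y)$ contains $\mathbb C(B)$ and is stable under the Poisson bracket.
\end{quote}
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the smallest subfield with these two properties. By Lemma~\ref{LmmTheta}(ii), some $\{t_i,t_j\}$ is not constant on $C$, so $\mathbb K$ has transcendence degree $2n$. Let $Y'\to B$ be a smooth projective model of $\mathbb K$, and let $\phi\colon Y\dashrightarrow Y'$ be the induced generically finite map.

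The bracket on $\mathbb K$ is a rational bivector on $Y'$ whose pull-back is the inverse of $\sigma$. Its inverse is thus a rational $2$-form $\sigma'$ with $\phi^*\sigma'=\sigma$, and $\sigma'=\phi_*\sigma/\deg\phi$ is holomorphic. Since $\phi^*$ is injective on forms, $Y'$ is of symplectic type. The fibration $Y'\to B$ satisfies $(*)$. Its general fiber is dominated by $C$, so it has genus at most $g$.
\end{proof}

We assume $(*)$ from now on.

\subsection{Some nef divisors on $C\times C$}

Let $\omega=\sigma^n/dt\in H^0(C,K_C)$. For a subset $I\subset\{1,\dots,2n-1\}$ with $2k$ elements, let $\Pf_I$ denote the corresponding principal Pfaffian, with $\Pf_\emptyset=1$. By linear algebra, $dt_I\wedge\sigma^{n-k}$ is a nonzero constant multiple of $\Pf_I(\Theta)\,\sigma^n$. Hence $\Pf_I(\Theta)\,\omega$ lies in $U_{n-k}$, and in particular is holomorphic. The expansion
\[
\Pf_I(\Theta(x)-\Theta(y))=\sum_{J\subset I,\ |J|\text{ even}}\pm\Pf_J(\Theta(x))\,\Pf_{I\setminus J}(\Theta(y))
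\]
then shows that
\[
s_I=\Pf_I(\Theta(x)-\Theta(y))\,\omega(x)\,\omega(y)
\]
is a holomorphic section of $K:=K_{C\times C}$.

Let $1\leq k\leq n-1$. By Lemma~\ref{LmmTheta}(ii), the $s_I$ with $|I|=2k$ are not all zero. Let $Z_k$ be the fixed divisor of the linear system that they span, with the fibers of the two projections removed. It is invariant under the exchange of the factors. Let $z_k$ be its degree over either factor, and let $\Delta$ be the diagonal.

\begin{lemma}\label{LmmZ}
(i) The class $K-Z_k$ is nef. Moreover $Z_k\geq k\Delta$ and $z_k\leq2g-2$.

(ii) Let $G$ be a component of $Z_k$. Then $\eta$ has rank at most $2k$ along $G$. For $k\leq l\leq n-1$, the multiplicity of $G$ in $Z_l$ is at least $l-k+1$.

(iii) If $Z_k$ is supported on $\Delta$, then $4g\geq(k+2)^2$.
\end{lemma}

\begin{proof}
The class $K-Z_k$ is the sum of a linear system without fixed curves and of some fibers, so it is nef. Intersecting it with a fiber gives $z_k\leq2g-2$.

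Let $G\subset C\times C$ be an irreducible curve dominating both factors, and let $u$ be a uniformizer of the local ring at its generic point. There, $\Theta(x)-\Theta(y)$ is regular and $\omega(x)\omega(y)$ generates $K$. Over this discrete valuation ring, $\Theta(x)-\Theta(y)$ is congruent to the direct sum of a $1\times1$ zero block and of blocks
\[
\begin{pmatrix}0&u^{e_i}\\-u^{e_i}&0\end{pmatrix},\qquad 0\leq e_1\leq\dots\leq e_{n-1}.
\]
Congruence preserves the ideal of Pfaffians of a given size, so $G$ has multiplicity $e_1+\dots+e_k$ in $Z_k$. For $G=\Delta$ we have $e_1\geq1$, which completes (i). If $G\subset Z_k$, then $e_i\geq1$ for all $i\geq k$. Together with Lemma~\ref{LmmTheta}(i), this gives (ii).

In case (iii), write $Z_k=w\Delta$ with $w\geq k$. Then
\[
0\leq(K-w\Delta)^2=(2g-2)\big(4g-(w+2)^2\big).\qedhere
\]
\end{proof}

\subsection{The fixed components as correspondences}

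The construction of $Z_k$ can be made over the generic point of $B$. So $Z_k$ is the fiber over $b$ of a divisor $\mathcal Z_k\subset\mathcal Y$, each component of which dominates both factors $Y$.

Let $\Gamma$ be a smooth projective model of such a component, with morphisms $p_1,p_2\colon\Gamma\to Y$ of degrees $\gamma_1,\gamma_2$. By Lemma~\ref{LmmZ}(ii), the form $\eta=p_2^*\sigma-p_1^*\sigma$ has rank at most $2k$ on $\Gamma$. As $Y$ is of symplectic type, there are complex numbers $c_i$ with
\[
p_{1*}\eta^i=c_i\,\sigma^i\qquad(0\leq i\leq n).
\]
We have $c_0=\gamma_1$, and $c_i=0$ for $i>k$. The binomial formula gives $p_{1*}p_2^*\sigma^m=\sum_i\binom mi c_i\,\sigma^m$. Multiplying by forms from the base and restricting to the smooth, possibly disconnected, curve $\Gamma_b$, we get
\begin{equation}\label{EqAction}
p_{1*}p_2^*\zeta=\Big(\sum_i\binom mi c_i\Big)\zeta\qquad\text{for all }\zeta\in U_m .
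\end{equation}

\begin{proposition}\label{PropDegree}
If the component is not the diagonal, then $\max\{\gamma_1,\gamma_2\}>n-k$.
\end{proposition}

\begin{proof}
Assume that $\gamma_1,\gamma_2\leq n-k$, and write $\gamma=\gamma_1$. Choose $u_1,\dots,u_\gamma\in\mathbb C$ with $\sum_ju_j^i=c_i$ for $1\leq i\leq\gamma$. Every power sum in $\gamma$ variables is a weighted homogeneous polynomial in the first $\gamma$ power sums. Apply this both to the $u_j$ and to the branches of $\eta$. Since $\sigma^i\neq0$ for $i\leq n$, we find $\sum_ju_j^i=c_i$ for all $1\leq i\leq n$. These sums vanish for the $\gamma$ consecutive exponents $k+1,\dots,k+\gamma$. By the Vandermonde determinant, all the $u_j$ are zero. Hence $c_i=0$ for $i\geq1$.

Let $\zeta\in U_m$. By \eqref{EqAction}, the form $p_2^*\zeta-p_1^*\zeta$ has trace zero under $p_1$. By symmetry, it has trace zero under $p_2$ as well. It is therefore orthogonal to both $p_1^*\zeta$ and $p_2^*\zeta$ for the $L^2$ product on $\Gamma_b$, and so it vanishes. This means that
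\[
\iota_\xi(p_2^*\sigma^m-p_1^*\sigma^m)=0
\]
for every vector $\xi$ tangent to $\Gamma_b$.

For $m=1$, this says that along $\Gamma_b$ the form $\eta$ is a holomorphic function with values in $\bigwedge^2V^*$. On a given connected component of $\Gamma_b$, it is thus a constant $\theta$. For $m=2$, we then get $\iota_\xi(p_1^*\sigma)\wedge\theta=0$. The connected component dominates $C$, so $\alpha(x)\wedge\theta=0$ for all $x\in C$. By Lemma~\ref{LmmRank} and $n\geq3$, the $2$-form $\theta$ is divisible by three independent linear forms, and so $\theta=0$.

As $b$ is general, we conclude that $p_1^*\sigma=p_2^*\sigma$ on $\Gamma$. The embeddings $p_1^*,p_2^*\colon\mathbb C(Y)\to\mathbb C(\Gamma)$ are then compatible with one and the same bracket on $\mathbb C(\Gamma)$. The subfield on which they agree is stable under the bracket and contains $\mathbb C(B)$. By $(*)$, we have $p_1=p_2$, so the component is the diagonal.
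\end{proof}

Combining this with Lemma~\ref{LmmZ}(ii) and (iii), we obtain for all $1\leq k\leq l\leq n-1$ the alternative
\begin{equation}\label{EqAlternative}
4g\geq(k+2)^2\qquad\text{or}\qquad z_l\geq(l-k+1)(n-k+1).
\end{equation}

The next lemma is only needed for Theorem B(ii).

\begin{lemma}\label{LmmCi}
If $c_i\neq0$, then $\gamma_1\geq(n/k)^i$.
\end{lemma}

\begin{proof}
Let $W$ be the tangent space of $Y$ at a general point. Contraction with a $2i$-form defines a linear map $\bigwedge^iW\to\bigwedge^iW^*$. For $\sigma^i$ with $i\leq n$, this map is an isomorphism, by the hard Lefschetz theorem for symplectic vector spaces. For the $i$-th power of a $2$-form of rank at most $2k$, its rank is at most $\binom{2k}i$. Since $c_i\sigma^i$ is a sum of $\gamma_1$ such powers, we get $\gamma_1\geq\binom{2n}i/\binom{2k}i\geq(n/k)^i$.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem B(i)]
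Put $k=\lfloor2\sqrt g\rfloor-1$. Then $k\geq1$ and $(k+2)^2>4g$. If $k\geq n$, then $n\leq2\sqrt g$. Otherwise, \eqref{EqAlternative} with $l=n-1$ gives $(n-k)^2\leq z_{n-1}\leq2g$. In both cases $n\leq(2+\sqrt2)\sqrt g$, and $(2+\sqrt2)^2<12$.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
We may assume $g\leq n^2$. Let $n$ be large, and put $j=\lceil n^{4/5}\rceil$ and $l=n-j$. We claim that $z_l=O(n^{3/2})$, with an absolute implied constant.

Let $\varphi$ be the endomorphism of $H^0(C,K_C)$ induced by the correspondence $Z_l$. Sum \eqref{EqAction} over the components of $\mathcal Z_l$, with their multiplicities. We obtain a polynomial $f$ such that $f(0)=z_l$ and $\varphi$ acts on $U_m$ by the scalar $f(m)$. Every component has $\gamma_1\leq z_l\leq 2n^2$. By Lemma~\ref{LmmCi}, the degree $r$ of $f$ satisfies
\[
r\leq\frac{\log(2n^2)}{\log(n/l)}\leq n^{1/5}\log(2n^2).
\]

Let $\|\varphi\|$ be the Hilbert--Schmidt norm of $\varphi$ for the $L^2$ product. The Künneth decomposition of the nef class $K-Z_l$ gives
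\[
0\leq(K-Z_l)^2=2(2g-2-z_l)^2-2\|\varphi\|^2 .
\]
Hence $|f(m)|^2\dim U_m\leq4g^2$ for $1\leq m\leq n$. It follows that $|f(m)|\leq2g$ for $m=0,\dots,n$. By Lemma~\ref{LmmRank}, we also have $|f(1)|\leq2g/\sqrt n$.

Let $M$ be the maximum of $|f|$ on the interval $[0,n]$. Markov's inequality gives $|f'|\leq2r^2M/n$ on this interval, so $M\leq2g+r^2M/n$. Thus $M\leq4g$ for large $n$, and
\[
z_l=f(0)\leq\frac{2g}{\sqrt n}+\frac{8gr^2}n=O(n^{3/2}).
\]
This proves the claim.

Now apply \eqref{EqAlternative} with $k=n-2j$. The second case would give $z_l\geq2j^2\geq2n^{8/5}$, which is impossible for large $n$. Therefore $4g\geq(n-2j+2)^2\geq(n-2n^{4/5})^2$.
\end{proof}

\section{Seshadri constants of $K$-trivial manifolds}\label{SecSesh}

In this section, $X$ is a smooth projective variety of dimension $N\geq2$ with $K_X\equiv0$. We follow the approach of Demailly \cite{Demailly} to local positivity, with the differentiation and gap arguments of \cite{EKL,ELN}. That approach needs a nef twist of the tangent bundle. The additional point here is that, when $K_X\equiv0$, the Seshadri constant itself provides one.

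\subsection{A nef twist of the tangent bundle}

\begin{lemma}\label{LmmNef}
Let $H$ be ample and let $a\geq2(N+1)/\varepsilon(H)$ be rational. Then the $\mathbb Q$-twisted bundle $T_X\langle aH\rangle$ is nef.
\end{lemma}

\begin{proof}
Let $\nu\colon R\to X$ be a non-constant map from a smooth projective curve. Let $\mathcal G\subset\nu^*\Omega_X$ be a line subbundle, with quotient $\mathcal G'$. We must show that $\deg\mathcal G\leq a\deg\nu^*H$. Note that $\deg\mathcal G'=-\deg\mathcal G$.

Let $\mathcal I$ be the ideal of the graph of $\nu$ in $R\times X$, so that $\mathcal I/\mathcal I^2=\nu^*\Omega_X$. Let $\mathcal J\subset\mathcal I$ be the preimage of $\mathcal G$. Locally, $\mathcal I$ has generators $y_1,\dots,y_N$ with $\mathcal J=(y_1)+\mathcal I^2$. Then $\mathcal J^k$ is generated by the monomials $y_1^{a_1}\cdots y_N^{a_N}$ with $2a_1+a_2+\dots+a_N\geq2k$. Hence
\[
\mathcal P=\mathrm{pr}_{1*}\big(\mathrm{pr}_2^*\mathcal O_X(mH)\otimes\mathcal O_{R\times X}/\mathcal J^k\big)
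\]
is a vector bundle on $R$. Filtering it by the powers of $\mathcal I$, and then by those of $\mathcal G$, gives the graded pieces
\[
\nu^*\mathcal O_X(mH)\otimes\mathcal G^{i}\otimes\Sym^j\mathcal G',\qquad 2i+j<2k .
\]
Such a piece has slope $m\deg\nu^*H+(i-\frac j{N-1})\deg\mathcal G$. The simplex $2a_1+a_2+\dots+a_N\leq2k$ in $\mathbb R^N_{\geq0}$ has barycenter $(k,2k,\dots,2k)/(N+1)$. Averaging over the monomials, we find that $\mathcal P$ has slope
\[
m\deg\nu^*H-\Big(\frac k{N+1}+o(k)\Big)\deg\mathcal G .
\]

Fix $x\in\nu(R)$. If $mH$ separates $2k$-jets at $x$, then $\mathcal P$ is generically generated by its sections, because $\mathcal I^{2k}\subset\mathcal J^k$. Its slope is then non-negative. By \cite[Theorem 5.1.17]{PAG}, we can choose such $k$ and $m$ tending to infinity with $2k/m\to\varepsilon(H,x)$. In the limit, $\deg\mathcal G\leq2(N+1)\deg\nu^*H/\varepsilon(H,x)$.
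\end{proof}

\subsection{Proof of Theorem~\ref{ThmSeshadri}}

Put $a=2(N+1)$, so that $\kappa_N=(24aN)^N$. Choose a rational multiple $L$ of $H$ with $1\leq\varepsilon(L)<2$. By Lemma~\ref{LmmNef}, $T_X\langle aL\rangle$ is nef. Both $\varepsilon$ and $\lambda$ are homogeneous of degree $1$, so it suffices to find a subvariety $Z$ of positive dimension with $L^{\dim Z}\cdot Z\leq\kappa_N$. We may assume $L^N>7^N+1$, since otherwise $Z=X$ will do.

Choose a point $x$ and an irreducible curve $R\ni x$ with $L\cdot R<2\mult_xR$. For $m$ large and divisible, let $W$ be the space of sections of $mL$ vanishing to order at least $7m$ at $x$. On the blow-up of $X$ at $x$, with exceptional divisor $E$, the class $L-7E$ has volume at least $L^N-7^N$. The volume of a big divisor is the upper limit of the normalized moving self-intersection numbers of its multiples \cite[Theorem 11.4.11]{PAG}. So we can choose $m$ such that the moving self-intersection number of $W$ is at least $m^N(L^N-7^N-1)$.

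Let $\mathfrak a_k$ be the ideal generated by the derivatives of order at most $k$ of the sections in $W$. Its zero set $V(\mathfrak a_k)$ consists of the points where all these sections vanish to order greater than $k$. Put $M=3mL$. We may assume that $M$ is very ample.

\medskip
\noindent\textbf{Step 1.} \emph{For $0\leq k\leq m/a$, the sheaf $\mathfrak a_k\otimes\mathcal O_X(M)$ is globally generated.}

Let $\mathcal D^k$ be the sheaf of differential operators of order at most $k$ on $\mathcal O_X(mL)$. There is a surjection $\mathcal D^k\otimes W\to\mathfrak a_k\otimes\mathcal O_X(mL)$, and $\mathcal D^k$ is an iterated extension of the $\Sym^jT_X$ with $j\leq k$. Fix a very ample multiple $A$ of $H$. It suffices to show that each $\Sym^jT_X\otimes\mathcal O_X(2mL)$ is $0$-regular with respect to $A$.

Let $\mathbb P(T_X)$ be the bundle of rank one quotients, with tautological class $h$. Its canonical class is $-Nh$. For $1\leq i\leq N$ and $j\leq m/a$, the class
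\[
(j+N)h+2mL-iA=(j+N)(h+aL)+\big((2m-aj-aN)L-iA\big)
\]
is ample once $m$ is large. The Kodaira vanishing theorem on $\mathbb P(T_X)$ gives $H^i(X,\Sym^jT_X\otimes\mathcal O_X(2mL-iA))=0$, as required.

\medskip
\noindent\textbf{Step 2.} \emph{For some $k\leq m/a$, the set $V(\mathfrak a_k)$ has an irreducible component $Z$ of positive dimension along which $\mathfrak a_k$ has order at least $m/(aN)$.}

For $k\leq m/a$, the sections of $\mathfrak a_k\otimes\mathcal O_X(M)$ vanish to order at least $6m$ at $x$. Since $M\cdot R<6m\mult_xR$, they vanish on $R$. By Step 1, $R\subset V(\mathfrak a_k)$.

Put $k_i=im/(aN)$ for $0\leq i\leq N$. Choose irreducible components $Y_i$ of $V(\mathfrak a_{k_i})$ with
\[
R\subset Y_N\subset\dots\subset Y_0\subsetneq X .
\]
For dimension reasons, $Y_i=Y_{i+1}$ for some $i$. The sections in $W$ vanish to order greater than $k_{i+1}$ along this subvariety, so $k=k_i$ and $Z=Y_i$ have the stated property.

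\medskip
\noindent\textbf{Step 3.} \emph{We have $L^{\dim Z}\cdot Z\leq\kappa_N$.}

Let $p$ be the codimension of $Z$. On a common resolution, $\mathfrak a_0$ and $\mathfrak a_k$ become the ideals of divisors $F_0\geq F\geq0$. The classes $P_0=mL-F_0$ and $P=M-F$ are base point free, and $P_0^N$ is the moving self-intersection number of $W$. The differences $M-P$ and $P-3P_0$ are effective. Hence
\begin{equation}\label{EqMoving}
P^p\cdot M^{N-p}\geq P^N\geq3^NP_0^N\geq M^N-(3m)^N(7^N+1).
\end{equation}

Now intersect $N-p$ general members of $|M|$ with the zero loci of $p$ general sections of $\mathfrak a_k\otimes\mathcal O_X(M)$. Outside $V(\mathfrak a_k)$, the intersection consists of $P^p\cdot M^{N-p}$ points. It also has $M^{N-p}\cdot Z$ isolated points on $Z$, each of multiplicity at least $(m/(aN))^p$. All other components contribute non-negatively to $M^N$, because $M$ is very ample \cite[Section 12.2]{Fulton}. With \eqref{EqMoving}, this gives
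\[
\Big(\frac m{aN}\Big)^p(3m)^{N-p}\,L^{N-p}\cdot Z\leq(3m)^N(7^N+1).
\]
Thus $L^{N-p}\cdot Z\leq(3aN)^p(7^N+1)\leq\kappa_N$. \qed

\section{Fibering genus and degree}\label{SecDeg}

Let $X$ be a hyper-Kähler manifold of dimension $2n$ with $\Pic(X)=\mathbb ZH$, where $H$ is ample and $q(H)=d$. Then $H^{2n}=c_Xd^n$, where $c_X$ is the Fujiki constant. Let $\delta$ be the positive generator of $q(H,H^2(X,\mathbb Z))$, and put $e=d/\delta\in\mathbb Z$. Since $H$ is primitive, $\delta$ divides the discriminant of $q$. So $c_X$ and $\delta$ are bounded in terms of the deformation type.

\subsection{Degrees of subvarieties}

Let $T=H^\perp\subset H^2(X,\mathbb Q)$. It is an irreducible polarized Hodge structure of weight $2$ with $h^{2,0}=1$. We use the description of its Hodge group, that is, its special Mumford--Tate group.

\begin{theorem}[Zarhin \cite{Zarhin}]\label{ThmZarhin}
The algebra $E$ of Hodge endomorphisms of $T$ is a totally real field or a CM field. The Hodge group of $T$ is the special orthogonal group of $T$ over $E$ in the first case, and its unitary group over $E$ in the second.
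\end{theorem}

\begin{lemma}\label{LmmDegrees}
Every subvariety $Z\subset X$ of dimension $j\geq1$ satisfies $H^j\cdot Z\geq2^{-j}e^{\lceil j/2\rceil}$. In particular, $\lambda(H)\geq\frac12\sqrt e$.
\end{lemma}

\begin{proof}
The complexified Hodge group carries a general vector $t\in T_{\mathbb C}$ to $-t$. Indeed, by Theorem~\ref{ThmZarhin}, either it contains $-1$, or it is a product of special orthogonal groups of spaces of dimension at least $2$ whose direct sum is $T_{\mathbb C}$. The polynomial $t\mapsto\int_Zt^iH^{j-i}$ on $T$ is a Hodge tensor, so it is invariant under this group. It therefore vanishes when $i$ is odd.

Choose $\beta\in H^2(X,\mathbb Z)$ with $q(H,\beta)=\delta$, and put $t=e\beta-H$. This is an integral class in $T$, and $H+t=e\beta$. By the previous paragraph, for $0\leq k\leq j$,
\[
\int_Z(H+t)^k(H-t)^{j-k}=\int_Z(H-t)^k(H+t)^{j-k}.
\]
The left side is divisible by $e^k$ and the right side by $e^{j-k}$, so both are divisible by $e^{\lceil j/2\rceil}$. Expanding $(2H)^j=((H+t)+(H-t))^j$, we see that $e^{\lceil j/2\rceil}$ divides the positive integer $2^jH^j\cdot Z$.
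\end{proof}

\subsection{Proof of Theorem C}

As in \cite{EL}, we compare the genus of the fibers with the multiplicities of a base locus.

\begin{proof}[Proof of Theorem C]
Resolve a fibration of $X$ into curves by morphisms $\tau\colon\tilde X\to X$ and $\pi\colon\tilde X\to B$, with $\tilde X$ and $B$ smooth projective and $\tau$ birational. Let $C$ be a general fiber of $\pi$ and $g$ its genus. Write $K_{\tilde X}=\sum a_iE_i$, where the $E_i$ are the exceptional divisors of $\tau$. Then $a_i\geq1$ and $E_i\cdot C\geq0$, and
\[
2g-2=\sum a_i\,E_i\cdot C .
\]

Let $A$ be a general very ample divisor on $B$, and let $D=\tau_*\pi^*A$. We have $D\in|kH|$ for some $k\geq1$, and $\tau^*D=\pi^*A+\sum m_iE_i$, where $m_i$ is the order of $D$ along $E_i$. Let $\mu$ be the largest multiplicity of $D$ at a point. The pair $(X,\frac1\mu D)$ is log canonical \cite[Proposition 9.5.13]{PAG}, so $m_i\leq\mu(a_i+1)\leq2\mu a_i$. Since $\pi^*A\cdot C=0$, we get
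\[
k\,H\cdot\tau_*C=\sum m_i\,E_i\cdot C\leq4\mu(g-1).
\]
On the other hand, $\mu\,\varepsilon(H)^{2n-1}\leq H^{2n-1}\cdot D=kH^{2n}$ by \cite[Proposition 5.1.9]{PAG}. Hence
\[
4(g-1)\geq\frac{(H\cdot\tau_*C)\,\varepsilon(H)^{2n-1}}{H^{2n}} .
\]
Lemma~\ref{LmmDegrees} gives $H\cdot\tau_*C\geq e/2$. Together with Theorem~\ref{ThmSeshadri}, it also gives $\varepsilon(H)\geq\sqrt e/(2\kappa_{2n})$. As $e=d/\delta$ and $H^{2n}=c_Xd^n$, we conclude that
\[
g-1\geq\frac{\sqrt d}{8\,c_X\,\delta^{\,n+1/2}\,(2\kappa_{2n})^{2n-1}} .\qedhere
\]
\end{proof}

\section{Related questions}\label{SecQuestions}

Our results do not determine the exact growth of the fibering genus, either in $n$ or in $d$. The proofs of Theorems A and B use only the algebra of holomorphic forms, and hyper-Kähler manifolds may satisfy stronger bounds.

\begin{question}
Is the least fibering genus of a projective hyper-Kähler manifold of dimension $2n$ bounded above by a polynomial in $n$?
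\end{question}

In the situation of Theorem C, a multiple of $H$ depending only on $n$ is very ample \cite{Demailly}. A general linear projection to $\mathbb P^{2n-1}$ then shows that $\Fibgen(X)=O(d^n)$ within a deformation type. The exponent $\frac12$ is optimal for $n=1$, by Theorem~\ref{ThmEL}.

\begin{question}
For $n\geq2$, what is the order of growth in $d$ of the fibering genus of a very general polarized hyper-Kähler manifold of degree $d$ and of given deformation type?
\end{question}

\end{document}
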